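\documentclass[11pt]{article}

\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sm}{\setminus}
\newcommand{\ind}[1]{1_{#1}}
\newcommand{\modpart}[1]{$(1\text{ mod }#1)$-partition}

\begin{document}

\title{Tiling with arbitrary tiles in linear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a set of $t$ integers. We prove that $\Z^d$ can be partitioned into
copies of $T$ for some $d = O(t)$. This proves a conjecture of Gruslys, Leader
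and Tan, with a bound that is best possible up to the constant. More generally,
if a $t$-element subset of any group $G$ tiles some power of $G$, then it tiles
$G^{O(t)}$. We also determine exactly when some power of a finite set can be
partitioned into copies of members of a given family of subsets.
\end{abstract}

\section{Introduction} \label{sec:intro}

A \emph{tile} is a finite non-empty subset of $\Z^b$, for some $b$. It
\emph{tiles} $\Z^d$ if $\Z^d$ is a disjoint union of isometric copies of it.

A tile that does not tile its own space may well tile a larger one: for example,
$\{0,1,3,4\}$ tiles $\Z^2$ but not $\Z$. Confirming a conjecture of Chalcraft,
Gruslys, Leader and Tan~\cite{GLTan} proved that every tile tiles $\Z^d$ for
some $d$. How large does $d$ have to be? For $T \subset \{1, \dotsc, k\}^b$
their proof gives $d = \exp(O((b \log k)^2))$. This bound tends to infinity as
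the points of $T$ move apart, even if there are very few of them. They
conjectured that only the number of points should matter.

\begin{conj}[Gruslys, Leader and Tan] \label{conj:main}
For each $t$ there exists $d$ such that all tiles $T \subset \Z$ with at most
$t$ points tile $\Z^d$.
\end{conj}

They also gave examples showing that $d$ has to grow at least linearly with $t$.
Good upper bounds have been found for special tiles. For instance,
Metrebian~\cite{Metrebian} proved that an interval with its middle point removed
tiles $\Z^4$.

We prove Conjecture~\ref{conj:main}, and show that the linear lower bound gives
the correct order of magnitude.

\begin{thm} \label{thm:main}
There is an absolute constant $C$ such that every tile $T \subset \Z^b$ with $t$
points tiles $\Z^d$ for all $d \ge Cbt$. Moreover, the tiling can be chosen to
be periodic.
\end{thm}

Our starting point is the work of Gruslys, Leader and Tomon~\cite{GLTomon}. On
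the way to proving Lonc's conjecture on partitions of the Boolean lattice into
copies of a poset, they turned the method of~\cite{GLTan} into a general
theorem. It gives a sufficient condition for some power $S^n$ of a finite set
$S$ to have a partition into copies of given subsets of $S$. The method has
since been applied to hypercubes by Gruslys~\cite{Gruslys} and to tori by
Bonamy, Morrison and Scott~\cite{BMS}. (The open problems on posets raised
in~\cite{GLTomon} were solved by Tomon~\cite{Tomon}.)

That theorem leaves two basic questions: exactly when does such an $n$ exist,
and how large is it? We answer the first for all finite set systems: the only
obstructions are linear ones, modulo a prime. We answer the second, up to a
constant factor, for regular systems, finite or infinite, in which sizes and
degrees are at most $t$: if any $n$ works, then $n = O(t)$ works.
Theorem~\ref{thm:main} is one consequence. As further consequences we settle
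Gruslys' conjecture on tori for odd prime powers, the case not covered
by~\cite{BMS}, and we characterise the one-dimensional tiles that tile a finite
box.

Section~\ref{sec:overview} states the two general theorems and reduces the
quantitative one to three lemmas. Section~\ref{sec:signed} contains the
algebraic part of the argument, and Section~\ref{sec:remainders} contains the
probabilistic part, which is responsible for the linear bound. We deduce
Theorem~\ref{thm:main} and the other applications in
Section~\ref{sec:applications}, and we end with some questions in
Section~\ref{sec:final}.

\section{Overview of the proof} \label{sec:overview}

\subsection{Product systems}

Let $S$ be a non-empty set, possibly infinite, and let $\F$ be a family of
finite non-empty subsets of $S$. We allow $\F$ to have repeated members, and we
always assume that each point lies in finitely many members. A \emph{copy} of
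$F \in \F$ in \emph{direction} $i$ is a subset of $S^n$ of the form
$$
\{x_1\} \times \dotsb \times \{x_{i-1}\} \times F \times \{x_{i+1}\} \times
\dotsb \times \{x_n\}.
$$
The same product with $S$ in place of $F$ is a \emph{line} in direction $i$. A
subset of $S^n$ is \emph{tileable} if it is a disjoint union, possibly empty, of
copies of members of $\F$. The product of a tileable set with any set is
tileable. In particular, if $S^n$ is tileable, then so are all higher powers.

We use the weak partitions of~\cite{GLTomon}. If each $F \in \F$ is given a
weight $w(F)$, then the \emph{multiplicity} of $x \in S$ is $\sum_{F \ni x}
w(F)$. An assignment of non-negative integer weights is an \emph{$r$-partition}
of $S$ if all multiplicities equal $r$, and a \emph{\modpart{r}} of $S$ if they
all lie in $\{1, 1+r, 1+2r, \dotsc\}$. We apply the same words to $S^n$, putting
one weight on each choice of a direction, a member of $\F$ and the remaining
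$n-1$ coordinates.

\begin{thm}[Gruslys, Leader and Tomon {\cite[Theorem 5]{GLTomon}}] \label{thm:glt}
If $S$ is finite and, for some positive integer $r$, has both an $r$-partition
and a \modpart{r}, then $S^n$ is tileable for some $n$.
\end{thm}

Our first general result replaces this condition by one that is necessary and
sufficient.

\begin{thm} \label{thm:finite}
Let $S$ be finite. Then $S^n$ is tileable for some $n$ if and only if $S$ has a
\modpart{p} for every prime $p$.
\end{thm}

The second is the main theorem of the paper. Its bound does not involve the size
of $S$.

\begin{thm} \label{thm:linear}
There is an absolute positive integer constant $C$ with the following property.
Let $1 \le r \le t$ be integers. Suppose that every member of $\F$ has at most
$t$ points and that every point of $S$ lies in exactly $r$ members. Then the
following are equivalent:
\begin{enumerate}[(i)]
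\item $S^n$ is tileable for some $n$;
\item $S$ has a \modpart{p} for every prime $p$ dividing $r$;
\item $S^n$ is tileable for all $n \ge Ct$.
\end{enumerate}
\end{thm}

For example, if $T$ is a $t$-element subset of a group $G$, then the theorem
applies to $S = G$ and $\F = (gT)_{g \in G}$, with $r = t$.

\subsection{The cost of a function}

We shall allow copies to be subtracted as well as added. Signed tilings are a
classical tool (see, for example,~\cite{CL}); what matters here is how they are
measured. We say that $f : S^d \to \Z$ has \emph{cost at most $c$} if
$$
f = \sum_{i=1}^c (\ind{A_i} - \ind{B_i})
$$
for some tileable sets $A_i, B_i \subset S^d$. Cost is subadditive and unchanged
by negation, and a function of cost at most $c$ is bounded by $c$ in absolute
value. We will often use the following observation.

\medskip
\noindent\textbf{Slicing.} \emph{Let $f : S^d \times S^e \to \Z$. If $f(\cdot,
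y)$ has cost at most $c$ for every $y \in S^e$, then $f$ has cost at most $c$.}
\medskip

Indeed, tileable sets in different slices are disjoint, so their union is
tileable. Of course, we may slice along any set of coordinates.

The point of the definition is that the minus signs can be removed at a price
that depends on the cost and on nothing else.

\begin{lem} \label{lem:cost}
For every $c$ there exists $n = n(c)$, independent of $S$, $\F$ and $d$, such
that if the constant function $1$ on $S^d$ has cost at most $c$, then $S^{dn}$
is tileable.
\end{lem}

It is not hard to achieve a polynomial cost.

\begin{lem} \label{lem:poly}
Let $S$, $\F$, $r$ and $t$ be as in Theorem~\ref{thm:linear}, and suppose that
(ii) holds. Then the function $1$ on $S^{t+1}$ has cost at most $t^4$.
\end{lem}

These two lemmas already give a bound on $n$ that depends only on $t$, which is
enough for Conjecture~\ref{conj:main}. For a linear bound we have to bring the
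cost down to an absolute constant while using only $O(t)$ coordinates. The next
lemma, which is the heart of the proof, makes this possible. Here and below, the
constants implied by $O(\cdot)$ are absolute.

\begin{lem} \label{lem:remainders}
Let $S$, $\F$, $r$ and $t$ be as in Theorem~\ref{thm:linear}, with $t$
sufficiently large. Then, for some $d = O(t)$, there are functions $h_1, \dotsc,
h_{2t^4} : S^d \to \Z$ such that
\begin{itemize}
\item every $1 - h_j$ has cost $O(1)$, and
\item every point of $S^d$ lies in the support of $h_j$ for only $O(1)$ values
of $j$.
\end{itemize}
\end{lem}

One should think of $h_j$ as the remainder left by a cheap attempt to tile
$S^d$. The lemma provides many attempts whose remainders hardly overlap. We use
them to separate the $2t^4$ tileable sets supplied by Lemma~\ref{lem:poly}. In
this respect they play the role of the movable holes in~\cite{GLTan, GLTomon}.

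Write $f \otimes g$ for the function $(x,y) \mapsto f(x)g(y)$. If $1-h$ and
$1-h'$ have cost $O(1)$, then $h$ is bounded, and so by slicing
\begin{equation} \label{eq:tensor}
1 - h \otimes h' = (1-h) \otimes 1 + h \otimes (1-h') \quad\text{has cost } O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:linear} (assuming
Lemmas~\ref{lem:cost}--\ref{lem:remainders})]
Clearly (iii) implies (i). That (i) implies (ii) is a colouring argument, given
in Proposition~\ref{prop:necessary} below. So suppose that (ii) holds. The
hypotheses remain true if $t$ is increased, so, adjusting $C$, we may assume that
$t$ is large.

By Lemma~\ref{lem:poly}, we have $1 = \sum_{j=1}^{2t^4} \sigma_j \ind{W_j}$ on
$S^{t+1}$, where the sets $W_j$ are tileable and $\sigma_j = \pm 1$. Take $d$ and
$h_j$ from Lemma~\ref{lem:remainders}, and define a function on $S^d \times S^d
\times S^{t+1}$ by
$$
f = \sum_j \sigma_j \, h_j \otimes h_j \otimes \ind{W_j}.
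$$
For fixed $x, y \in S^d$, the function $f(x,y,\cdot)$ is a combination of $O(1)$
of the $\ind{W_j}$ with bounded integer coefficients. Hence $f$ has cost $O(1)$.

We claim that $1-f$ also has cost $O(1)$. Fix $z \in S^{t+1}$. Among the indices
$j$ with $z \in W_j$, those with $\sigma_j = 1$ outnumber the others by exactly
one. We can therefore split these indices into disjoint pairs $(i,j)$ with
$\sigma_i = 1$ and $\sigma_j = -1$, and one further index $k$ with $\sigma_k =
1$. Then
$$
1 - f(\cdot,\cdot,z) = (1 - h_k \otimes h_k)
 - \sum_{(i,j)} (h_i - h_j) \otimes h_i
 - \sum_{(i,j)} h_j \otimes (h_i - h_j).
$$
The first term has cost $O(1)$ by~\eqref{eq:tensor}. If we fix the second
variable in the first sum, only $O(1)$ terms survive. Each of them is a bounded
multiple of a function $h_i - h_j = (1-h_j) - (1-h_i)$, which has cost $O(1)$.
So the first sum has cost $O(1)$. The same holds for the second sum, as we see
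by fixing the first variable. Slicing over $z$ proves the claim.

Thus the function $1$ on $S^{2d+t+1}$ has cost $O(1)$. Since $2d+t+1 = O(t)$,
Lemma~\ref{lem:cost} gives (iii).
\end{proof}

\section{From signed partitions to partitions} \label{sec:signed}

In this section we prove Theorem~\ref{thm:finite} and Lemmas~\ref{lem:cost}
and~\ref{lem:poly}.

\subsection{Partitions modulo an integer}

\begin{prop} \label{prop:necessary}
If $S^n$ is tileable for some $n$, then $S$ has a \modpart{p} for every
prime~$p$.
\end{prop}

\begin{proof}
We need to solve the equations $\sum_{F \ni x} w(F) = 1$, $x \in S$, over $\Fp$.
Each involves finitely many unknowns, so if there is no solution, then by
compactness some finitely many of them are inconsistent. This gives a finitely
supported function $y : S \to \Fp$ whose sum over every member of $\F$ is zero,
but whose sum over $S$ is not. Then $y(x_1) \dotsm y(x_n)$ sums to zero over
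every copy in $S^n$, but not over $S^n$. Hence $S^n$ is not tileable.
\end{proof}

By taking a power we can pass from primes to arbitrary moduli.

\begin{prop} \label{prop:modulus}
Let $m$ and $k$ be positive integers with $2^k \ge m$. Suppose that $\F$ covers
$S$ and that $S$ has a \modpart{p} for every prime $p$ dividing $m$. Then $S^k$
has a \modpart{m} with all weights in $\{1, \dotsc, m\}$.
\end{prop}

\begin{proof}
By the Chinese remainder theorem, there are integer weights on $\F$ whose
multiplicity function $u$ is congruent to $1$ modulo every prime dividing $m$. No
prime divides $m$ more than $k$ times, so
$$
\sum_{i=1}^k u(x_i) \prod_{j<i} \big(1-u(x_j)\big)
 = 1 - \prod_{i=1}^k \big(1-u(x_i)\big) \equiv 1 \pmod m.
$$
The $i$th term on the left is $u(x_i)$ times an integer that does not depend on
$x_i$. It is therefore the multiplicity function of integer weights on the copies
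in direction $i$. Now replace each weight by its residue in $\{1, \dotsc, m\}$.
\end{proof}

In the setting of Theorem~\ref{thm:linear}, each member of $\F$ meets at most
$t(r-1)$ others. So we can colour $\F$ greedily with $rt$ colours in such a way
that members of the same colour are disjoint. We fix such a colouring, and call
the union of the members of one colour a \emph{layer}. Thus there are $rt$
layers, each is tileable, and every point of $S$ lies in exactly $r$ of them.

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Apply Proposition~\ref{prop:modulus} with $m = r$ and $k = t$, and write the
multiplicity of $x \in S^t$ as $1 + rg(x)$. As $x$ lies in $tr$ copies, we have
$0 \le g(x) \le t^2$. For $(x,y) \in S^t \times S$,
$$
1 = \big(1 + rg(x)\big) - g(x) \sum_{\text{layers } A} \ind{A}(y).
$$
For each direction, each colour and each $1 \le l \le r$, the copies in $S^t$
with that direction and colour and with weight at least $l$ are disjoint. So the
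first term is a sum of $t \cdot rt \cdot r \le t^4$ indicator functions of
tileable sets. The second is the sum of the indicator functions of the tileable
sets $\{x : g(x) \ge l\} \times A$ with $1 \le l \le t^2$, and there are at most
$t^4$ of these.
\end{proof}

\subsection{Removing negative weights}

\begin{prop} \label{prop:positive}
Let $S$ be finite, and suppose that $1 = \sum_{F \in \F} c_F \ind{F}$ for some
rational numbers $c_F$. Then, for every sufficiently large $k$, the set $S^k$ has
an $r$-partition for some $r \ge 1$.
\end{prop}

\begin{proof}
Let $\alpha = 1/|\F|$ and $u = \alpha \sum_F \ind{F}$. The family $\F$ covers
$S$, so $\alpha \le u \le 1$. Read indices modulo $k$. For each $i$ we have the
telescoping identity
$$
1 = \sum_{l=1}^{k-1} u(x_{i+l}) \prod_{j=1}^{l-1} \big(1-u(x_{i+j})\big)
 + \Big( \sum_F c_F \ind{F}(x_i) \Big) \prod_{j \ne i} \big(1-u(x_j)\big).
$$
It describes rational weights on the copies in $S^k$ for which every point has
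multiplicity $1$. In all directions other than $i$ the weights are non-negative,
and in direction $i+1$ they all equal $\alpha$. In direction $i$ their absolute
values are at most $(1-\alpha)^{k-1} \max_F |c_F|$, which is at most $\alpha$
when $k$ is large. So the average of these $k$ assignments is non-negative, and
it remains to clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
One direction is Proposition~\ref{prop:necessary}. For the other, suppose that
$S$ has a \modpart{p} for every prime $p$. If $y : S \to \Z$ sums to zero over
every member of $\F$, then its sum over $S$ is divisible by every prime, and so
is zero. Hence $1$ lies in the rational span of the $\ind{F}$, and there is a
positive integer $m$ such that the constant function $m$ lies in their integer
span.

Take $k$ large. By Proposition~\ref{prop:modulus}, there are integer weights on
the copies in $S^k$ with multiplicity function $1 + mg$, where $g$ is
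integer-valued. The identity $1 = (1+mg) \otimes 1 - g \otimes m$ then gives
integer weights on the copies in $S^{k+1}$ for which all multiplicities are $1$.
By Proposition~\ref{prop:positive}, $S^{k+1}$ has an $r$-partition for some $r$.
Reducing the integer weights modulo $r$, to values in $\{1, \dotsc, r\}$, we see
that it also has a \modpart{r}. We finish by applying Theorem~\ref{thm:glt} to
the set $S^{k+1}$ and the family of copies in it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Write $1 = \sum_{i=1}^c (\ind{A_i} - \ind{B_i})$ with $A_i, B_i \subset S^d$
tileable. Let $S'$ be the set of non-empty regions of the Venn diagram of these
$2c$ sets. Each non-empty $A_i$ or $B_i$ is a union of regions, and so defines a
subset of $S'$. Let $\F'$ be the family of these subsets. The function $1$ on
$S'$ is an integer combination of their indicator functions, so by
Theorem~\ref{thm:finite} some power $(S')^n$ can be partitioned into copies of
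members of $\F'$. Since $|S'| \le 4^c$ and $|\F'| \le 2c$, there are only
finitely many possible systems $(S', \F')$ up to isomorphism, and one value $n =
n(c)$ works for all of them.

This partition corresponds to a partition of $(S^d)^n$ into products in which one
factor is some $A_i$ or $B_i$. Every such product is tileable.
\end{proof}

\section{Remainders with small overlap} \label{sec:remainders}

In this section we prove Lemma~\ref{lem:remainders}. Throughout, $S$, $\F$, $r$
and $t$ are as in Theorem~\ref{thm:linear}, and $t$ is larger than a suitable
absolute constant.

There are three steps. First we construct a random tileable set that misses any
given point with polynomially small probability. Next we use it to find a
tileable set whose complement falls into small clusters. Finally we push the
remainder off each cluster, in many different ways.

\subsection{Covering almost everything}

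A random layer covers a given point with probability $1/t$. If we used one layer
in each of $d$ directions in turn, a point would stay uncovered with probability
about $e^{-d/t}$, and we would need $d$ to be of order $t \log t$. To save the
logarithm we borrow the folklore solution of a hat-guessing puzzle. If $m$
players wear hats labelled by elements of $\Z_m$, and the $i$th player guesses
her own label on the assumption that the labels sum to $i$, then exactly one
player is right.

The \emph{type} of a point of $S$ is the set of layers containing it, and the
type of a point of $S^d$ is the sequence of the types of its coordinates. There
are at most $2^{t^2 d}$ types in $S^d$. We call a subset of $S^d$ \emph{simple}
if membership in it depends only on the type. Note that $S^d$ has only finitely
many simple subsets.

\begin{prop} \label{prop:hats}
There is a random simple tileable set $B \subset S^{4t}$ such that $\PP(x \notin
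B) \le t^{-1/2}$ for every $x \in S^{4t}$.
\end{prop}

\begin{proof}
Let $m = \lceil t^{1/5} \rceil$. For $1 \le i \le 4t$ and $a \in \Z_m$, choose
layers $A_{i,a}$ independently and uniformly at random. Given $x \in S^{4t}$,
call the coordinate $i$ \emph{single} if $x_i \in A_{i,a}$ for exactly one $a$,
and in this case call $a$ its \emph{label}. Call $i$ \emph{multiple} if there are
at least two such $a$.

Let $\rho_i(x)$ be one more than the number of single coordinates $j < i$, and
let $\lambda_i(x) \in \Z_m$ be the sum of the labels of the single coordinates
$j \ne i$. Define $B_i$ to be the set of those $x$ for which
\begin{itemize}
\item no coordinate $j \ne i$ is multiple,
\item $\rho_i(x) \le m$, and
\item $x_i \in A_{i,a}$, where $a = \rho_i(x) - \lambda_i(x)$.
\end{itemize}
The first two conditions and the value of $a$ do not depend on $x_i$. So $B_i$
meets each line in direction $i$ in a layer or not at all, and hence it is
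tileable. It is clearly simple.

If $x$ has a multiple coordinate $j$, then $x \notin B_i$ for all $i \ne j$. If
it has none, then $x \in B_i$ precisely when, for some $1 \le \rho \le m$, the
coordinate $i$ is the $\rho$th single one and the sum of all the labels is $\rho$
modulo $m$. This holds for at most one $i$, and for exactly one if there are at
least $m$ single coordinates. Thus the sets $B_i$ are disjoint, and their union
$B$ is simple and tileable.

Now fix $x$. The events $x_i \in A_{i,a}$ are independent, and each has
probability $1/t$. The probability that some coordinate is multiple is at most
$4t \binom{m}{2} t^{-2} = O(t^{-3/5})$. The number of single coordinates is
binomial with mean $4m(1-1/t)^{m-1} \ge 2m$, so by Chernoff's inequality it is
less than $m$ with probability at most $e^{-m/4}$. The two bounds add up to at
most $t^{-1/2}$.
\end{proof}

If $B$ and $B'$ are tileable subsets of $S^d$ and $S^e$, then so is $(B \times
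S^e) \cup ((S^d \sm B) \times B')$, and its complement is the product of their
complements. Combining $84$ independent sets from Proposition~\ref{prop:hats} in
this way, we obtain a random simple tileable set $B \subset S^{336t}$ with
\begin{equation} \label{eq:small}
\PP(x \notin B) \le t^{-42} \quad \text{for every } x \in S^{336t}.
\end{equation}

\subsection{Breaking the remainder into clusters}

We now bring in $t$ further coordinates. Two distinct points of $S^t$ are
\emph{adjacent in direction $i$} if some copy in direction $i$ contains both. For
$Z \subset S^t$, let $N(Z)$ consist of $Z$ and all points adjacent to a point of
$Z$. Since $1 + tr(t-1) \le t^3$, we have $|N(Z)| \le t^3 |Z|$.

Points $y$ and $y'$ are \emph{near} if $N(\{y\})$ and $N(\{y'\})$ intersect. Each
point is near to at most $t^6$ points, including itself. The words
\emph{connected} and \emph{component} will refer to this relation. Finally, a set
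$Z \subset S^t$ is \emph{closed} if every point outside $Z$ is adjacent to points
of $Z$ in fewer than $\sqrt t$ directions.

For $z \in Z$, let $D_Z(z)$ be the set of directions in which the line through
$z$ contains another point of $Z$. We need the following standard form of the
edge-isoperimetric inequality.

\begin{prop} \label{prop:entropy}
If $Z \subset S^t$ is finite and non-empty, then $\sum_{z \in Z} |D_Z(z)| \le |Z|
\log_2 |Z|$.
\end{prop}

\begin{proof}
Let $z$ be a uniformly random point of $Z$, and let $H$ denote entropy in bits.
Then
$$
\sum_i \PP\big(i \in D_Z(z)\big) \le \sum_i H\big(z_i \mid (z_j)_{j \ne i}\big)
 \le \sum_i H\big(z_i \mid (z_j)_{j < i}\big) = \log_2 |Z|,
$$
as required.
\end{proof}

The next step uses the Lov\'asz local lemma (see~\cite{AS}): if each of finitely
many events has probability at most $q$ and is mutually independent of all but at
most $\Delta$ of the others, and if $eq(\Delta+1) \le 1$, then with positive
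probability none of them occurs. The idea of confining the failures of a random
construction to small components, and then treating these separately, goes back
to Beck~\cite{Beck}.

\begin{prop} \label{prop:clusters}
There is a set $R \subset S^{336t} \times S^t$, with tileable complement, such
that the following holds. For every $x \in S^{336t}$, the slice $R_x = \{y :
(x,y) \in R\}$ is covered by a collection of closed sets $Z$, each of size at
most $t^4$, whose neighbourhoods $N(Z)$ are pairwise disjoint.
\end{prop}

\begin{proof}
For each $y \in S^t$ take an independent random set $B_y$ as
in~\eqref{eq:small}, and let $R = \{(x,y) : x \notin B_y\}$. The complement of
$R$ is always tileable.

Let $s = t^4$. By a \emph{walk} we mean a sequence of $s$ points of $S^t$, not
necessarily distinct, in which consecutive points are near. A walk is \emph{bad}
if, for some $x$, it contains at least $s/6$ distinct points of $R_x$. The set
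$R_x$ depends only on the type of $x$, and there are at most $2^{336t^3} \le 2^s$
types. So a given walk is bad with probability at most
$$
2^s \cdot 2^s \cdot (t^{-42})^{s/6} = 4^s t^{-7s}.
$$
This event is determined by the sets $B_y$ with $y$ on the walk, and a walk
intersects at most $s^2 t^{6s}$ walks. By the local lemma, any finitely many of
these events can be avoided. Each $B_y$ takes finitely many values, so by
compactness we can choose the $B_y$ so that no walk is bad.

Fix such a choice, fix $x$, and write $E = R_x$. Let $X$ be a finite connected
set with $|X| \ge s$. Going round a spanning tree lists its points in a sequence
of length less than $2|X|$, so $X$ is covered by at most $3|X|/s$ walks. None of
them is bad, and therefore
\begin{equation} \label{eq:half}
|X \cap E| < |X|/2.
\end{equation}

Starting from $E$, repeatedly add all points that are adjacent to the current set
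in at least $\sqrt t$ directions, and let $\bar E$ be the union of the resulting
sequence of sets. Each point is adjacent to finitely many others, so $\bar E$ is
closed. A point adjacent to a component of $\bar E$ lies either in that component
or outside $\bar E$, so the components are closed too. Their neighbourhoods are
disjoint by the definition of nearness. It remains to bound their sizes.

Suppose that $\bar E$ contains a connected set of $s$ points. These appear in
some finite sequence of distinct points, each of which either belongs to $E$ or
is adjacent to earlier points in at least $\sqrt t$ directions. Take the shortest
initial segment of this sequence that has a component $X$ of size at least $s$.
Its last point joins fewer than $t^6$ components, each of size less than $s$, so
$|X| \le t^{10}$. Every $z \in X \sm E$ has $|D_X(z)| \ge \sqrt t$, and so
Proposition~\ref{prop:entropy} gives
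$$
|X \sm E| \le \frac{10 \log_2 t}{\sqrt t} \, |X| \le |X|/2.
$$
This contradicts~\eqref{eq:half}.
\end{proof}

\subsection{Moving a cluster}

\begin{prop} \label{prop:push}
Let $M = \lceil t^{1/5} \rceil$, let $Z \subset S^t$ be a closed set of size at
most $t^4$, and let $X \subset Z$. Then there are functions $g_1, \dotsc, g_M :
S^t \to \Z$, supported in $N(Z)$, such that
\begin{itemize}
\item every $\ind{X} - g_j$ has cost $O(1)$, using only tileable subsets of
$N(Z)$, and
\item every point lies in the support of $g_j$ for at most $29$ values of $j$.
\end{itemize}
\end{prop}

\begin{proof}
Set $Z_0 = Z$ and $Z_{l+1} = \{z \in Z_l : |D_{Z_l}(z)| \ge \sqrt t\}$. By
Proposition~\ref{prop:entropy},
$$
|Z_{l+1}| \le \frac{4 \log_2 t}{\sqrt t} \, |Z_l| \le t^{-0.45} |Z_l|,
$$
so $Z_9$ is empty. We assign a set $D(z)$ of directions to every $z \in N(Z)$. If
$z \in Z_l \sm Z_{l+1}$, then $D(z) = D_{Z_l}(z)$. If $z \notin Z$, then $D(z)$
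is the set of directions in which $z$ is adjacent to a point of $Z$. In both
cases $|D(z)| < \sqrt t$.

Choose $M$ lists $I_1, \dotsc, I_M$, each of $30$ directions, with all $30M$
entries independent and uniform in $\{1, \dotsc, t\}$. For a given $z$, the
probability that at least $30$ of the entries lie in $D(z)$ is at most
$(30M/\sqrt t)^{30} = O(t^{-9})$. Since $|N(Z)| \le t^7$, we can fix the lists so
that, for every $z \in N(Z)$, at most $29$ of the entries lie in $D(z)$.

Fix $j$. For each $z \in Z$, the list $I_j$ contains a direction outside $D(z)$.
Choose a copy $K_z$ that contains $z$ and has such a direction. Start with $g =
\ind{X}$ and, for $l = 8, 7, \dotsc, 0$ in turn, replace $g$ by
$$
g - \sum_{z \in Z_l \sm Z_{l+1}} g(z) \ind{K_z}.
$$
For each $z$ in this sum, the line containing $K_z$ in its chosen direction meets
$Z_l$ only in $z$. This has two consequences. First, if $g$ vanishes on $Z_{l+1}$
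before the step, then it vanishes on $Z_l$ after it. Second, those copies in the
sum that have the same direction are disjoint. So the sum has cost at most $30
\max |g|$, and the step multiplies $\max |g|$ by at most $31$.

Let $g_j$ be the function obtained after the nine steps. Every $K_z$ lies in
$N(Z)$, so the first requirement holds. The function $g_j$ vanishes on $Z$, so
any point $y$ in its support lies outside $Z$ and in some $K_z$. Then $D(y)$
contains an entry of $I_j$. For a given $y$, this happens for at most $29$ values
of $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:remainders}]
Take $R$ from Proposition~\ref{prop:clusters}. For each $x \in S^{336t}$ and each
of the closed sets $Z$ covering $R_x$, apply Proposition~\ref{prop:push} with
$X = Z \cap R_x$, obtaining functions $g_j^{x,Z}$. For $1 \le j \le M$, define a
function on $S^{337t}$ by
$$
f_j(x,y) = \sum_Z g_j^{x,Z}(y).
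$$
For fixed $x$ the sets $N(Z)$ are disjoint. So every point lies in the support of
at most $29$ of the $f_j$, and $\ind{R_x} - f_j(x,\cdot)$ has cost $O(1)$. By
slicing, $\ind{R} - f_j$ has cost $O(1)$. The complement of $R$ is tileable, so
$1 - f_j$ has cost $O(1)$ as well.

Finally, consider the $M^{25} \ge 2t^4$ functions $h = f_{j_1} \otimes \dotsb
\otimes f_{j_{25}}$ on $(S^{337t})^{25}$. Each $1-h$ has cost $O(1)$
by~\eqref{eq:tensor}, and every point lies in at most $29^{25}$ of their
supports.
\end{proof}

This completes the proof of Theorem~\ref{thm:linear}.

\section{Tiles, tori and boxes} \label{sec:applications}

\subsection{Tiling $\Z^d$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $t \ge 2$. Choose a homomorphism $\pi : \Z^b \to \Z$ that is
injective on $T$, translate $T$ so that $\min \pi(T) = 0$, and let $D = \max
\pi(T)$. As in~\cite{GLTan}, consider the congruences
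$$
\sum_{a \in \pi(T)} w(x-a) \equiv 1 \pmod t, \qquad x \in \Z.
$$
They determine $w(x)$ from the $D$ preceding values, and $w(x-D)$ from the $D$
following ones. Thus they define a permutation of the finite set $\Z_t^D$, and so
they have a periodic solution $w : \Z \to \Z_t$. Let $L > D$ be a period.

Let $S = \Z_L$, and let $\F$ consist of the $L$ translates of $\pi(T)$ modulo
$L$. Every member has $t$ points, every point lies in $t$ members, and $w$ gives
a \modpart{t}. By Theorem~\ref{thm:linear}, $S^{Ct}$ is tileable.

Applying $\pi$ modulo $L$ to each factor gives a homomorphism $(\Z^b)^{Ct} \to
S^{Ct}$. As $\pi$ is injective on $T$ even modulo $L$, the preimage of a copy in
direction $i$ is a disjoint union of translates of $T$, placed in the $i$th
factor, with the translation vectors ranging over one fibre of the homomorphism.
So we obtain a periodic tiling of $\Z^{Cbt}$, and hence of $\Z^d$ for all larger
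$d$.
\end{proof}

For completeness we include the matching lower bound, which is essentially the
example in~\cite{GLTan}. It shows that the order of magnitude in
Theorem~\ref{thm:linear} is also best possible. For $k \ge 2$, let
$$
T = \{0, 1, \dotsc, k-1\} \cup \{0, k, 2k, \dotsc, k^2\}
 \cup \{k^2-k+1, \dotsc, k^2\},
$$
so that $t = |T| = 3k-1$. This tile is symmetric and contains two consecutive
integers, so each isometric copy of it in $\Z^d$ is a translate of $T$ along an
axis-parallel line. Since $T - T$ contains $0, 1, \dotsc, k^2$, disjoint copies
along the same line are shifted from each other by more than $k^2$. So the copies
in any one direction cover at most a proportion $t/k^2 + o(1)$ of a large cube,
and a tiling of $\Z^d$ requires $d \ge k^2/t > t/9$.

\subsection{Tiling tori}

The \emph{torus} $C_k^n$ is the Cartesian product of $n$ cycles of length $k$;
for $k = 2$ we mean the hypercube. Let $H$ be an induced subgraph of $C_k^m$
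whose order divides a power of $k$. Can the vertices of $C_k^n$, for large $n$,
be partitioned into induced copies of $H$? Gruslys~\cite{Gruslys} proved that
they can if $k = 2$. Bonamy, Morrison and Scott~\cite{BMS} extended this to all
even $k$ and, disproving a conjecture of Gruslys, found a counterexample for
every odd $k$ that is not a prime power. We settle all the remaining values of
$k$.

\begin{cor} \label{cor:torus}
Let $k$ be a prime power, and let $H$ be an induced subgraph of $C_k^m$ whose
order $t$ divides a power of $k$. Then, for all $n \ge Cmt$, the vertices of
$C_k^n$ can be partitioned into induced copies of $H$.
\end{cor}

\begin{proof}
Let $k$ be a power of the prime $p$, let $S = \Z_k^m$, and let $\F$ consist of
the $k^m$ translates of the vertex set of $H$. Here $r = t$ is a power of $p$.
The span $V \subset \Fp^S$ of the indicator functions of the translates is
non-zero, and the $p$-group $S$ acts on it by translation. The number of fixed
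points of this action is congruent to $|V|$ modulo $p$, so there is a non-zero
fixed point. A fixed point is a constant function, so $1 \in V$. Hence $S$ has a
\modpart{p}, and Theorem~\ref{thm:linear} shows that $S^{Ct}$ is tileable. Each
copy of a member of $\F$ induces a copy of $H$ in $C_k^{Cmt}$, and any larger
torus can be partitioned into induced copies of this one.
\end{proof}

The same proof shows that a subset $T$ of any finite $p$-group $G$ tiles
$G^{C|T|}$ whenever $|T|$ is a power of $p$.

\subsection{Tiling boxes}

We say that $T \subset \Z$ \emph{tiles a box} if some product of finitely many
finite non-empty intervals can be partitioned into axis-parallel copies of $T$
and $-T$. Not every tile does: it is pointed out in~\cite{GLTan} that a symmetric
tile cannot do so if its polynomial has a non-zero root off the unit circle.
Theorem~\ref{thm:finite} gives the complete answer.

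\begin{cor} \label{cor:box}
Let $T \subset \Z$ have least element $0$ and greatest element $D \ge 1$. Let
$P(x) = \sum_{a \in T} x^a$ and $P^*(x) = x^D P(1/x)$, and let $G$ be their monic
greatest common divisor in $\Q[x]$. Then $T$ tiles a box if and only if $G$
divides $x^L - 1$ for some $L \ge 1$.
\end{cor}

\begin{proof}
For $L \ge 2D$, let $S = \{0, \dotsc, L-1\}$, let $\F$ consist of the translates
of $T$ and $-T$ inside $S$, and let $Q_L = 1 + x + \dotsb + x^{L-1}$. Every box
tiles arbitrarily large cubes, so $T$ tiles a box if and only if, for some such
$L$, a power of $S$ is tileable.

Over any field, $1$ is in the span of the $\ind{F}$ if and only if $Q_L = AP +
BP^*$ for some polynomials $A$ and $B$ of degree less than $L-D$. The degree
condition can be dropped. Indeed, reducing $B$ modulo $P$, we may assume that
$\deg B < D \le L-D$, and then $\deg (AP) < L$. So the condition is just that
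$Q_L$ lies in the ideal $(P, P^*)$.

If a power of $S$ is tileable then, as we saw in the proof of
Theorem~\ref{thm:finite}, this condition holds over $\Q$. Hence $G$ divides
$Q_L$, and so it divides $x^L - 1$.

Conversely, suppose that $G$ divides $x^{L_0} - 1$. Since $P(1) \ne 0$, the
polynomial $G$ divides $Q_L$ in $\Z[x]$ for every multiple $L$ of $L_0$. Choose a
positive integer $m$ such that $mG$ lies in the ideal $(P, P^*)$ of $\Z[x]$. For
these $L$, the condition then holds over $\Fp$ for all primes $p$ not dividing
$m$. If $p$ divides $m$, note that $x$ is a unit in the finite ring
$\Fp[x]/((x-1)P)$. Whenever $L$ is a multiple of its order, $P$ divides $Q_L$ over
$\Fp$. So some $L \ge 2D$ works for all primes, and Theorem~\ref{thm:finite}
applies.
\end{proof}

For example, $\{0,1,2,4,5,6\}$ has $G = (1+x+x^2)(1+x^4)$, so it tiles a box. On
the other hand, $\{0,1,3,4\}$ has $G = (1+x)^2(1-x+x^2)$, so it does not.

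\section{Concluding remarks and open problems} \label{sec:final}

Let $d(t)$ be the least $d$ such that all tiles in $\Z$ with at most $t$ points
tile $\Z^d$. We now know that
$$
t/9 - O(1) \le d(t) \le Ct.
$$
Our constant $C$ is effective but enormous, because of the use of
Lemma~\ref{lem:cost}. By contrast, the argument of Proposition~\ref{prop:hats}
needs only a little more than $t$ coordinates to cover almost everything.

\begin{qn}
Does Theorem~\ref{thm:linear} hold with $(1+o(1))t$ in place of $Ct$? Does
$d(t)/t$ converge, and if so, to what?
\end{qn}

For tiles in $\Z^b$, Theorem~\ref{thm:main} has the right order of magnitude for
every fixed $b$. However, we used copies of the tile only in disjoint blocks of
$b$ coordinates, and for large $b$ there are far more orientations available.

\begin{qn}
Does every tile in $\Z^b$ with $t$ points tile $\Z^d$ for some $d = O(b+t)$?
\end{qn}

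\end{document}
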